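\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\gep}{\varepsilon}
\newcommand{\db}{\Delta\beta}

\title{Large deviations of the current in a gas of hard particles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ hard particles which collide deterministically in a vessel, and meet two stochastic reservoirs in a layer along its wall. This covers the one-dimensional hard-point gas, under a mild condition on the masses, and hard spheres of diameter at most $c/N^2$ in any dimension. For arbitrary temperatures we prove that the empirical heat current satisfies a full large deviations principle with the Gallavotti-Cohen symmetry. The rate function vanishes exactly between zero and the stationary current, and is affine on the opposite interval. For small temperature differences it converges to the functional found by Lefevere, Mariani and Zambotti for a single tracer, with a conductance which is positive and given by the Green-Kubo relation.
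\end{abstract}
\maketitle

\section{Introduction}

In \cite{LMZ}, Lefevere, Mariani and Zambotti studied the energy carried by a \emph{confined tracer}, a single particle which travels back and forth between two hot walls \cite{LZ}. They found that the large deviations functional of the current is not strictly convex. It vanishes on the whole interval between zero and the stationary current, because a slow particle suspends the transport for a long time at little cost. This is in sharp contrast with stochastic lattice gases, on which the usual picture of current fluctuations is based \cite{BDGJL,BD}. The tracer was intended as a stochastic approximation of deterministic collisional dynamics. The companion paper \cite{LMZ2} argues that the singular shape should survive in such dynamics, but considers a rigorous derivation to be out of reach. Our aim is to derive it, with no approximation of the collisions, for a gas of any number of interacting particles.

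The gas consists of $N$ hard particles in a convex vessel. In a layer along the wall, the velocity of a particle is redrawn at random times from a Maxwellian law at temperature $T_L$ or $T_R$. Elsewhere the motion is Hamiltonian. In dimension one this is the hard-point gas with unequal masses, a standard model of heat conduction \cite{Dhar,GNY} whose current fluctuations were studied numerically in \cite{BDG}. In higher dimension it is a dilute gas of hard spheres. We first show that there is a unique steady state, that its current $j^*$ flows from hot to cold, and that the conductance $\kappa>0$ satisfies the Green-Kubo relation.

Our main result, Theorem \ref{main}, is a large deviations principle for the empirical current, valid on the whole real line and for all temperatures. Its rate function $I$ is finite and convex, and with $\beta_a=1/T_a$ it satisfies
\[
I(-j)=I(j)+(\beta_R-\beta_L)\,j,\qquad I(j)=0\iff j\ \text{lies between $0$ and $j^*$}.
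\]
Out of equilibrium it therefore has a flat piece and an affine piece, which meet at a corner. Near equilibrium we compute it completely. If $T_R=T$ and $T_L=T+\gep\tau$ with $\tau\geq0$, then $\gep^{-2}I(\gep j)$ converges as $\gep\downarrow0$ to
\begin{equation}\label{G}
\cG(j,\tau,T):=\left\{\begin{array}{ll}
\dfrac{(j-\kappa\tau)^2}{4\kappa T^2} & {\rm if}\ \ |j|\geq\kappa\tau,\\[2mm]
0 & {\rm if}\ \ 0\leq j\leq\kappa\tau,\\[1mm]
-\dfrac{j\tau}{T^2} & {\rm if}\ \ -\kappa\tau\leq j\leq0.
\end{array}\right.
\end{equation}
This is the functional of \cite{LMZ}.\footnote{The formula printed in \cite{LMZ} differs for $j<0$: the slope of its affine piece is $-\tau/2T^2$. The Gallavotti-Cohen symmetry proved there imposes the slope $-\tau/T^2$, and hence \eqref{G}. Likewise the variance in \eqref{GK} below is $2\kappa T^2$, in agreement with the limiting generating function of \cite{LMZ}, and not $4\kappa T^2$.} The number of particles, their masses, the dimension and the geometry enter only through $\kappa$.

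The symmetry of $I$ is the fluctuation relation of Gallavotti and Cohen \cite{GC}. For systems with stochastic reservoirs it follows from time reversal once a large deviations principle is known \cite{LS}, and the difficulty is to prove that principle. This was done on a finite interval of currents for anharmonic chains in \cite{RBT}. For hard spheres, large deviations are known in the Boltzmann-Grad limit and for short times \cite{BGSS}. Steady states were constructed for soft potentials in \cite{GKI}, and for billiards without interaction in \cite{KY}. Affine pieces are well understood for renewal processes with heavy tails \cite{LMZ3,Zamparo}. We know of no published large deviations principle for the long-time heat current of an interacting hard-core gas.

The main obstacle is that a deterministic gas has no obvious renewal structure and no spectral gap. Exceptional trajectories, on which some particles never feel the noise, cannot be discarded on the exponential scale. We show that the reservoirs can steer the gas between any two states of moderate energy, with a probability which is bounded below uniformly and decays subexponentially in the allotted time. For this we stop a particle in the layer and shoot it at those in the bulk, in such a way that the conservation laws force two particles to come out. We then use two classical tools: the subadditivity method of Ruelle and Lanford \cite{Lanford}, applied to fluctuation theorems in \cite{CJPS}, and regeneration by splitting \cite{AN,Nummelin,NN}.

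Our results do not cover the aerogel models of \cite{LMZ,LMZ2}, in which each particle is confined to a cell, and they say nothing about the limit $N\to\infty$. Also, our reservoirs act in a layer and not at the wall itself, so the confined tracer is not literally a special case. The proof needs every particle to be able to reach the layer, and to be handled there separately from its neighbours.

\section{Deterministic dynamics between two reservoirs.}

\subsection{Deterministic dynamics.}
Let $\Lambda\subset\R^d$ be a compact convex polytope with the origin in its interior. For $d=1$ we take $\Lambda=[-1,1]$. We consider $N\geq1$ particles with masses $m_i>0$, centers $q_i\in\Lambda$ and velocities $v_i\in\R^d$. They are spheres of diameter $r>0$ if $d\geq2$, and points ($r=0$) if $d=1$. The configuration space is accordingly
\[
\Omega=\{q\in\Lambda^N:\ |q_i-q_j|\geq r\ \text{ for }i\neq j\}\quad\text{or}\quad\Omega=\{q\in\Lambda^N:\ q_1\leq\dots\leq q_N\}.
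\]
A state is a pair $x=(q,v)$, with energy $H(x)=\frac12\sum_im_i|v_i|^2$. We call \emph{shells} the sets
\[
\cA(\delta,M):=\{\delta\leq H\leq M\},\qquad 0<\delta<M<\infty.
\]

The particles move freely and collide elastically, and their centers are reflected specularly at $\partial\Lambda$. For almost every $x$ this defines a trajectory for all times. It has finitely many collisions in any bounded interval, each involving two particles or one particle and one face. The flow is reversible and preserves $H$ and the Lebesgue measure $dx$, see \cite[Chapter 6]{CFS}. Statements about states are always meant for almost every state.

We shall use a standard virial bound, see for instance \cite{Illner}. Consider a group of particles, of energy $E$, which touches neither the wall nor the other particles during $[0,t]$, and let $A=\frac12\sum m_i|q_i|^2$, the sum being over the group. Between collisions $A''=2E$. At a collision $A'$ cannot decrease, since the impulse given by $j$ to $i$ is directed along $q_i-q_j$. Hence $A(0)+A(t)-2A(t/2)\geq Et^2/2$, and as $A$ is bounded,
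\begin{equation}\label{virial}
E\,t^2\leq C.
\end{equation}

\subsection{The reservoirs and the current.}
The reservoirs are those of \cite{BL,Andersen}. For $a\in\{L,R\}$, let $T_a=1/\beta_a>0$ and let $\gamma_a:\Lambda\to[0,\infty)$ be Lipschitz. At rate $\gamma_a(q_i)$, the velocity of particle $i$ is replaced by an independent one, with law proportional to $e^{-\beta_am_i|w|^2/2}dw$. We call this a \emph{reset}. It removes the old kinetic energy of the particle and injects the new one. A reset preserves absolute continuity, so we obtain a Markov process $(X_t)_{t\geq0}$, well defined from almost every initial state. We assume throughout:
\begin{itemize}
\item[(A1)] $\gamma_L+\gamma_R>0$ on $\partial\Lambda$, $\gamma_L\not\equiv0$, and $\gamma_R>0$ at some point of $\partial\Lambda$ (at the point $1$ if $d=1$).
\item[(A2)] $\gamma_L+\gamma_R$ vanishes on some open ball $O\subset\Lambda$.
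\item[(A3)] If $d=1$ and $N\geq2$, then $m_1\neq m_N$ or $m_1<m_2$. If $d\geq2$, then $r\leq c_*/N^2$, where $c_*>0$ is small and depends only on $\Lambda,\gamma_L,\gamma_R$.
\end{itemize}

\noindent\emph{Example.} Let both rates vanish outside a thin neighbourhood of the wall, one half of which is hot and the other half cold. For $d\geq2$ the masses are arbitrary. For $d=1$ we may take two alternating masses, with the lighter one at the ends if $N$ is odd.

\medskip
Let $Q_a[0,t]$ be the net energy supplied by reservoir $a$ during $[0,t]$, so that
\[
Q_L[0,t]+Q_R[0,t]=H(X_t)-H(X_0).
\]
As in \cite{LMZ}, the current counts only the energy which has left one reservoir and reached the other:
\[
J[0,t]:=\text{the median of the three numbers}\ \ 0,\ \ Q_L[0,t],\ \ -Q_R[0,t].
\]
We write $Q_t:=Q_L[0,t]$ and note that $|J[0,t]-Q_t|\leq|H(X_t)-H(X_0)|$. Remark \ref{remQ} deals with $Q_t$ itself.

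Let $U^a_t$ be the total energy injected by reservoir $a$, and $U_t=U_t^L+U_t^R$. The rates are bounded, so $U^a_t$ is dominated by a compound Poisson process with Gamma distributed jumps. Hence
\begin{equation}\label{expmom}
\E\big(e^{\lambda U^a_t}\big)\leq e^{C_\lambda t}\qquad\text{for }\lambda<\beta_a.
\end{equation}
Moreover both $J[0,t]$ and $Q_t$ lie between $-H(X_0)-U^R_t$ and $U^L_t$.

We set $\db:=\beta_R-\beta_L$. The positive constants $c,C$ may change from line to line and may depend on the model. They can always be chosen uniformly for $T_L$ in a compact subset of $(0,\infty)$.

\subsection{Time reversal and dissipation.}
For a path $X$ on $[0,t]$, let $X^*$ be the path run backwards with reversed velocities, each reset being attributed to the same reservoir as in $X$. Note that $Q_t(X^*)=-Q_t(X)$. The following identity is well known in this context \cite{LS}.

\begin{lemma}\label{reversal}
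For every measurable function $F\geq0$ of the path on $[0,t]$,
\[
\int e^{-\beta_RH(x)}\,\E_x\big(F(X^*)\big)\,dx=\int e^{-\beta_RH(x)}\,\E_x\big(F(X)\,e^{-\db\,Q_t}\big)\,dx .
\]
\end{lemma}

\begin{proof}
Fix the times, particles and reservoirs of the resets. A path is then parametrized by $x$ and the new velocities. The map to the parameters of $X^*$ is composed of flows, sign changes and exchanges of an old velocity with a new one, so it preserves the Lebesgue measure. The rates along $X$ and $X^*$ are the same. The ratio of the density of $X^*$ to that of $X$ is thus
\[
\exp\big(-\beta_R[H(X_t)-H(X_0)]+\beta_LQ_L[0,t]+\beta_RQ_R[0,t]\big)=e^{-\db\,Q_t}.\qedhere
\]
\end{proof}

Let $g(y):=\inf\{s>0:y\in s\Lambda\}$. This function is convex and Lipschitz, and equals $1$ on the wall. By (A1) we can fix $\rho\in(0,\frac1{10})$ such that $\gamma_L+\gamma_R>0$ on $\{1-5\rho\leq g\leq1\}$. We denote by $H^{\rm out}(x)$ the energy of the particles with $g(q_i)\geq1-\rho$.

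\begin{lemma}\label{dissipation}
There is $t_0>0$ such that the following holds whenever $H(x)\geq(t_0/s)^2$.
\begin{enumerate}
\item Along the deterministic trajectory from $x$, we have $H^{\rm out}\geq cH$ on a subset of $[0,s]$ of measure at least $cs$.
\item $\bbP_x(\text{no reset in }[0,s])\leq e^{-cs}$.
\item If $s=1$, then with probability at least $c$ the first reset occurs before time $1$ and removes an energy at least $cH(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $\int_0^{t_0}H^{\rm out}\geq c_0$ along every trajectory with $H=1$, if $t_0$ is large and then $c_0$ is small. Suppose not. By the Cauchy-Schwarz inequality, each particle travels a distance at most $C\sqrt{t_0c_0}$ inside $\{g\geq1-\rho\}$. So every value in $[1-\rho,1]$ taken by $g(q_i)$ is within $C\sqrt{t_0c_0}$ of $1-\rho$ or of its initial value. For small $c_0$, some subinterval of $[1-\rho,1]$ of length $\rho/(2N+4)$ is therefore never visited by any of the $g(q_i)$.

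By (A3), the particles on the two sides of this gap never touch. The outer group has constant energy, at most $c_0/t_0\leq1/2$. The inner group thus has energy at least $1/2$ and meets no wall. This contradicts \eqref{virial} if $t_0$ is large, and the claim is proved.

Multiplying all velocities by a constant only changes the unit of time, and $H^{\rm out}\leq H$. So (1) follows by cutting $[0,s]$ into intervals of length $t_0/\sqrt H$. At the times given by (1), some particle has energy at least $cH/N$ and a reset rate bounded below. As the total rate is bounded above, (2) and (3) follow.
\end{proof}

\subsection{Connecting two states.}
Choose a segment, independent of $N$, inside the open set $\{1-\rho/2<g<1,\ \gamma_R>0\}$, and equally spaced points $z_1,\dots,z_N$ on it. If $d=1$ we take them positive and increasing. Fix $h>0$ so small that the closed balls $B(z_i,7h)$ lie in this open set and are at mutual distance larger than $r$. If $d\geq2$ we also take $h\leq r$. Let
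\[
V_+:=\{|q_i-z_i|\leq h,\ |v_i|\leq h\ \text{ for all }i\},\qquad V:=V_+\cap\{|v_i|\geq h/2\ \text{ for all }i\},
\]
and let $\nu$ be the uniform probability measure on $V$.

There is $p>0$, independent of $T_L$, such that
\begin{equation}\label{minor}
\bbP_x\big(X_1\in dy,\ U_1\leq C,\ \text{no reset by $L$ in }[0,1]\big)\geq p\,\nu(dy),\qquad x\in V_+.
\end{equation}
Indeed, let each particle be reset exactly twice, by $R$, once in $[0,\frac14]$ and once in $[\frac34,1]$. Given the two times, its final position and velocity are an affine bijective function of the two new velocities, with Jacobian bounded above and below. Every point of $V$ is reached with speeds at most $5h$. The particle then stays in $B(z_i,7h)$ and has no collision.

The next statement is the heart of the matter. We prove it in the appendix.

\begin{prop}\label{steer}
For every shell $\cA$ there are $t_2,c,C$ such that
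\[
\bbP_x\big(X_{t_2}\in V_+,\ U_{t_2}\leq C\big)\geq c,\qquad x\in\cA.
\]
\end{prop}

\noindent Some condition on the masses is needed here when $d=1$. If they are all equal, collisions merely exchange velocities, and a very slow velocity in the bulk cannot be removed in a bounded time.

\begin{prop}\label{connect}
For every shell $\cA$ there are $t_1$ and $C$ with the following property. For each $\gep>0$ there is $c_\gep>0$ such that
\[
\bbP_x\big(X_t\in dy,\ U_t\leq C\big)\geq c_\gep\,e^{-\gep t}\,dy,\qquad x,y\in\cA,\quad t\geq t_1.
\]
\end{prop}

\begin{proof}
We may assume that $\cA$ contains $V$ and $\cA(1,3)$. By Proposition \ref{steer} and \eqref{minor},
\[
\bbP_x\big(X_{t_2+1}\in dy,\ U_{t_2+1}\leq C\big)\geq c\,\nu(dy),\qquad x\in\cA.
\]
On these paths all the exponential factors in Lemma \ref{reversal} are bounded above and below, and the reversed path also injects a bounded energy. Since $V$ is invariant under reversal of the velocities, the lemma gives
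\[
\bbP_\nu\big(X_{t_2+1}\in dy,\ U_{t_2+1}\leq C\big)\geq c\,dy,\qquad y\in\cA.
\]
Composing the two bounds, we obtain the claim at the single time $t_*:=2t_2+2$.

For $t\geq t_1:=2t_*+2$ we freeze the gas in between. By (A1), (A2) and continuity, there is an interior point of $\Lambda$ where $0<\gamma_L+\gamma_R<\gep$. Consider a configuration with one particle at this point and all others in $O$, with no two in contact. Let $B_t\subset\cA(1,3)$ be the set of states whose positions are within $h_\gep$ of this configuration, where the first particle has energy in $[1,2]$ and the others have speed at most $h_\gep/t$. Here $h_\gep$ is small and independent of $t$.

We reach $B_t$ at time $t_*$ with probability at least $c_\gep t^{-d(N-1)}$. Next, with probability at least $c_\gep t^{-d}$, the first particle is reset within a time $h_\gep$ to a speed at most $h_\gep/t$. All particles then remain close to their positions until time $t$, and the total rate is less than $\gep$. So with probability at least $c_\gep e^{-\gep t}$ the only further reset up to time $t-t_*$ occurs just before that time, and gives the first particle an energy in $[1,2]$. The state is then in $\cA$, and we use the bound at time $t_*$ once more. Since $\gep$ is arbitrary, the powers of $t$ can be absorbed.
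\end{proof}

\begin{lemma}\label{transfer}
There are $u_0,t_3,C$ such that, for each $\gep>0$, $u\geq u_0$ and $t\geq t_3$,
\[
\bbP_\nu\big(|Q_t-u|\leq C,\ X_t\in V\big)\geq c_\gep\,u^{-1}e^{-\beta_Lu-\gep t}.
\]
\end{lemma}

\begin{proof}
Take interior points $y_L\neq y_R$ with $\gamma_a(y_a)>0$. Take a configuration with one particle at $y_L$, and all others at distance larger than $r$ from the segment $[y_L,y_R]$ and from each other. By Proposition \ref{connect} we reach a small neighbourhood of it, with energy in $[1,2]$.

With probability at least $c\,u^{-1/2}e^{-\beta_Lu}$, reservoir $L$ then quickly gives that particle an energy in $[u,u+1]$ and a direction close to $y_R-y_L$. For large $u$ it arrives near $y_R$ without any collision. With probability at least $c\,u^{-1/2}$ it is reset there by $R$ to an energy in $[1,2]$. We return to $V$ at time $t$ by Proposition \ref{connect}.
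\end{proof}

\section{Fluctuations and large deviations of the current.}

\subsection{Regeneration.}
We use \eqref{minor} to split the process, following \cite{AN,Nummelin}. Let
\[
P^0(x,dy):=\bbP_x\big(X_1\in dy,\ \text{no reset by $L$ in }[0,1]\big).
\]
Suppose that $k$ is an integer, $X_k\in V$, and $L$ makes no reset in $[k,k+1]$. We then declare $k+1$ to be a \emph{regeneration time} with probability $p\,\frac{d\nu}{dP^0(X_k,\cdot)}(X_{k+1})$, using an independent coin. This rule does not depend on $T_L$.

Given the past at time $k$, with $X_k\in V$, regeneration at $k+1$ has probability $p$. When it occurs, $Q$ is constant on $[k,k+1]$, and $X_{k+1}$ has law $\nu$ independently of that past. Let $D$ be the first regeneration time and $W:=Q_D$. The durations of the successive cycles between regenerations, together with the increments of $Q$ over them, are thus independent copies of $(D,W)$ under $\bbP_\nu$. When $D$ and $W$ appear with no initial law, it is $\nu$.

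\begin{lemma}\label{moments}
Let $n$ be the number of resets before time $D$. There is $\alpha>0$, uniform for $T_L$ in a compact set, such that
\[
\E_x\big(e^{\alpha(n+U_D)}\big)\leq Ce^{\beta_RH(x)/2},\qquad\E_\nu\big(D^{5/4}\big)\leq C.
\]
In particular $W$ has a finite exponential moment.
\end{lemma}

\begin{proof}
We cut time into rounds, which begin and end at integer times. Let $M\geq t_0^2$ be a constant to be chosen, and let $t_1$ be an integer given by Proposition \ref{connect} for a shell containing $V$ and $\cA(1,M+2)$. A round which begins with energy $Z>M$ ends at the first integer time after the next reset. A round which begins with $Z\leq M$ lasts $t_1+1$ units longer. Rounds are finite by Lemma \ref{dissipation}(2). The number of resets in a round is dominated by one plus a Poisson variable of bounded mean.

Let $Z'$ be the energy at the end of the round. If $Z>M$, Lemma \ref{dissipation}(3) gives, for small $\theta>0$,
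\[
\E\big(e^{\theta Z'}\big)\leq e^{\theta Z}\,(1+C\theta)\,\big(1-c+ce^{-c\theta M}\big),
\]
with constants independent of $M$. We fix $\theta\leq\beta_R/2$ small and then $M$ large, so that the right-hand side is at most $(1-c/2)e^{\theta Z}$.

If $Z\leq M$, then $\E(e^{\theta Z'})\leq C$. Moreover, with probability bounded below, the first reset injects an energy in $[1,2]$, the process is in $V$ one unit before the end of the round, and it regenerates. Hence for $B$ large there is $c'>0$ such that, in both cases,
\[
\E\big(B+e^{\theta Z'};\ \text{no regeneration in the round}\big)\leq(1-c')\big(B+e^{\theta Z}\big).
\]
The probability that the first $k$ rounds contain no regeneration is therefore at most $Ce^{\theta H(x)}(1-c')^k$. For small $\alpha$, the contribution of $k$ rounds to $n+U$ has an exponential moment of order $2\alpha$ bounded by $(1-c')^{-k/2}$. The first estimate follows from the Cauchy-Schwarz inequality by summing over $k$.

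We turn to $D$. Let $\Gamma:=\sum_i(\gamma_L+\gamma_R)(q_i)$ be the total rate. Consider a reset at time $\sigma$, and let $\Delta_\sigma$ be the time until the next one. For $s\geq1$, the energy after the reset is less than $(t_0/s)^2$ with probability at most $C/s$. In that case $\Gamma$ varies at speed at most $C/s$, so it stays above $\Gamma(X_\sigma)/2$ for a time $c\,\Gamma(X_\sigma)s\leq s$. Together with Lemma \ref{dissipation}(2), this gives
\[
\bbP\big(\Delta_\sigma>s\,\big|\,\text{past before the new velocity is drawn}\big)\leq e^{-cs}+\frac Cs\,e^{-c\,\Gamma(X_\sigma)^2s}.
\]
Resets occur at rate $\Gamma$, and $\Gamma e^{-c\Gamma^2s}\leq Cs^{-1/2}$. Hence, for every $t$,
\begin{equation}\label{gaps}
\E_\nu\,\#\{\sigma\leq D\wedge t:\ \Delta_\sigma>s\}\leq e^{-cs}\,\E_\nu(n)+Cs^{-3/2}\,\E_\nu(D\wedge t).
\end{equation}
The time $\Delta_0$ of the first reset has an exponential tail under $\nu$, and $D\wedge t\leq\Delta_0+\sum_{\sigma\leq D\wedge t}\Delta_\sigma$. Integrating \eqref{gaps} over $s\geq s_0$ we get
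\[
\E_\nu(D\wedge t)\leq Cs_0+Cs_0^{-1/2}\,\E_\nu(D\wedge t).
\]
Taking $s_0$ large and letting $t\to\infty$ gives $\E_\nu(D)\leq C$. Now \eqref{gaps} shows that $\Delta_0^{4/3}+\sum_{\sigma\leq D}\Delta_\sigma^{4/3}$ has bounded mean. This sum has $n+1$ terms and $n$ has all moments, so H\"older's inequality gives $\E_\nu(D^{5/4})\leq C$.
\end{proof}

For $\lambda\in\R$ and $\eta\geq0$ we define
\[
\psi(\lambda,\eta):=\E\big(e^{\lambda W-\eta D}\big)\in(0,\infty],\qquad\Psi(\lambda):=\psi(\lambda,0).
\]
Summing $e^{\lambda Q_k-\eta k}$ over all regeneration times $k$, we obtain
\begin{equation}\label{series}
\sum_{m\geq1}\psi(\lambda,\eta)^m=p\sum_{k\geq0}e^{-\eta(k+1)}\,\E_\nu\big(e^{\lambda Q_k};\,X_k\in V\big).
\end{equation}

\begin{lemma}\label{cycleFT}
$W$ is not constant and $\Psi(-\db)=1$. If $\db=0$ then $\E(W)=0$.
\end{lemma}

\begin{proof}
We have $\bbP(W=0)\geq p$. By Lemma \ref{transfer}, $Q$ is positive at some regeneration time with positive probability. So $W$ is not constant.

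By Lemma \ref{reversal}, the right-hand side of \eqref{series} changes by a bounded factor when $\lambda$ is replaced by $-\db-\lambda$. Hence $\psi(\lambda,\eta)<1$ if and only if $\psi(-\db-\lambda,\eta)<1$. Now $\Psi(\lambda)\leq1$ is equivalent to $\psi(\lambda,\eta)<1$ for all $\eta>0$. So both sets $\{\Psi<1\}$ and $\{\Psi\leq1\}$ are invariant under $\lambda\mapsto-\db-\lambda$. As $\Psi(0)=1$, we get $\Psi(-\db)=1$. If $\db=0$, the set $\{\Psi<1\}$ is symmetric about the origin, which forces $\Psi'(0)=0$.
\end{proof}

\subsection{Mean and variance of the current.}
We write $\E_{\rm eq}$ for the process with $T_L=T_R=T$ started from the Gibbs measure, which is proportional to $e^{-H/T}dx$.

\begin{prop}\label{green}
\begin{enumerate}
\item There is a unique absolutely continuous invariant probability measure. The law of $X_t$ converges to it in total variation from every absolutely continuous initial law.
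\item Almost surely $J[0,t]/t\to j^*:=\E(W)/\E(D)$, and $j^*$ has the sign of $T_L-T_R$.
\item Let $T_R=T$. The conductance $\kappa:=\lim_{T_L\to T}j^*/(T_L-T)$ exists, lies in $(0,\infty)$, and satisfies the Green-Kubo relation
\begin{equation}\label{GK}
\lim_{t\to\infty}\frac1t\,\E_{\rm eq}\big(J[0,t]^2\big)=2\kappa T^2.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) The chain $(X_k)$ regenerates from almost every state. Its cycles have finite mean, and are aperiodic since $\bbP(D=1)=p$. A regenerative process with these properties converges in total variation to a limit independent of the initial state \cite[Chapter VI]{Asmussen}. The limit is the only absolutely continuous invariant law of the chain. The semigroup maps it to another such law, so it is invariant at all times. The distance to it is nonincreasing in $t$, which gives convergence along real times.

(2) Let $(D_i,W_i)_{i\geq1}$ be the cycles which follow the first regeneration, and let $m_t\leq t+1$ be the index of the one in progress at time $t$, with $m_t=0$ if $t<D$. The difference between $J[0,t]$ and $W_1+\dots+W_{m_t}$ is at most a constant times the sum of $1+H(X_0)+U_D$ and the largest energy injected in one of the first $t+1$ cycles. By Lemma \ref{moments} it is $o(t)$ almost surely, and its second moment under $\E_{\rm eq}$ is $o(t)$. The law of large numbers gives the convergence. If $\db\neq0$, Lemma \ref{cycleFT} and the strict Jensen inequality give $\db\,\E(W)>0$.

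(3) Let $\E^0$ refer to a cycle with $T_L=T$, and set
\begin{equation}\label{kappa}
\kappa:=\frac{\E^0(W^2)}{2T^2\,\E^0(D)}\in(0,\infty).
\end{equation}
In equilibrium $\E^0(W)=0$. By Wald's second identity, $W_1+\dots+W_{m_t}$ has second moment $\E^0(W^2)\,\E_{\rm eq}(m_t)$, and by the renewal theorem $\E_{\rm eq}(m_t)/t\to1/\E^0(D)$. This proves \eqref{GK} with the value \eqref{kappa}.

Now let $T_L\to T$. A cycle contains finitely many resets, the law of each converges in total variation, and the splitting rule does not depend on $T_L$. So the law of $(D,W)$ converges in total variation. By the uniform bounds of Lemma \ref{moments},
\begin{equation}\label{cont}
\Psi''(\xi)\to\E^0(W^2),\qquad\E(D)\to\E^0(D)\qquad\text{as }(T_L,\xi)\to(T,0).
\end{equation}
By Lemma \ref{cycleFT}, $\Psi-1$ vanishes at $0$ and at $-\db$, with a double zero if $\db=0$. For small $\lambda$ and $\db$, Rolle's theorem therefore gives
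\begin{equation}\label{rolle}
\Psi(\lambda)-1=\tfrac12\,\lambda(\lambda+\db)\,\Psi''(\xi)\qquad\text{for some }|\xi|\leq|\lambda|+|\db|.
\end{equation}
Dividing by $\lambda$ and letting $\lambda\to0$, we find $\E(W)=\frac12\db\,(\E^0(W^2)+o(1))$. Since $\db\sim(T_L-T)/T^2$, we conclude that $j^*/(T_L-T)\to\kappa$.
\end{proof}

\subsection{Cumulant generating function.}
We first consider paths which begin and end in $V$. For $B\subset\R$ we set
\[
p_t(B):=\bbP_\nu\big(Q_t\in B,\ X_t\in V\big).
\]

\begin{prop}\label{pinned}
The measures $B\mapsto p_t(tB)$ satisfy a large deviations principle with speed $t$ and a good convex rate function $I$. We have $I(0)=0$, $I(j)\leq\beta_Lj$ for $j\geq0$, and
\begin{equation}\label{GCI}
I(-j)=I(j)+\db\,j,\qquad j\in\R.
\end{equation}
The function $f(\lambda):=\sup_j\{\lambda j-I(j)\}$ is infinite outside $[-\beta_R,\beta_L]$. For $\lambda\in(-\beta_R,\beta_L)$ it is finite, and
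\begin{equation}\label{f}
f(\lambda)=\lim_{t\to\infty}\frac1t\log\E_\nu\big(e^{\lambda Q_t};\,X_t\in V\big)=\inf\{\eta>0:\ \psi(\lambda,\eta)<1\}.
\end{equation}
\end{prop}

\begin{proof}
Joining two paths by Proposition \ref{connect}, we obtain for $s,t\geq0$ and $u\geq t_1$
\begin{equation}\label{super}
p_{s+u+t}\big(B+B'+[-C,C]\big)\geq c_\gep\,e^{-\gep u}\,p_s(B)\,p_t(B').
\end{equation}
Taking $s=t=0$, we see that $p_u([-C,C])$ decays subexponentially. In particular it makes no difference whether or not we normalize $p_t$.

Let $B_\eta:=(j-\eta,j+\eta)$ and fix a large $s$. Write $t=k(s+t_1)+u$ with $t_1\leq u<s+2t_1$. Iterating \eqref{super} gives $p_t(tB_{2\eta})\geq c(s)\,\big(c\,p_s(sB_\eta)\big)^k$ for large $t$, with $c$ independent of $s$. Hence
\[
\varliminf_{t\to\infty}\frac1t\log p_t(tB_{2\eta})\geq\varlimsup_{s\to\infty}\frac1s\log p_s(sB_\eta).
\]
The two sides thus have a common limit $-I(j)$ as $\eta\downarrow0$. This implies the weak large deviations principle with rate function $I$ \cite[Theorem 4.1.11]{DZ}. By \eqref{expmom} the measures are exponentially tight, so the full principle holds and $I$ is good \cite[Lemma 1.2.18]{DZ}.

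Taking $s=t$ in \eqref{super} shows that $I$ is midpoint convex, hence convex by lower semicontinuity. We have already seen that $I(0)=0$, and Lemma \ref{transfer} gives $I(j)\leq\beta_Lj$. By Lemma \ref{reversal}, $p_t(-B)$ and $\int_Be^{-\db\,u}p_t(du)$ agree up to a bounded factor, which proves \eqref{GCI}. In particular $I(-j)\leq\beta_Rj$ for $j\geq0$. So $I$ is finite and continuous, and $f$ is infinite outside $[-\beta_R,\beta_L]$.

The first equality in \eqref{f} is Varadhan's lemma \cite[Theorem 4.3.1]{DZ}. It requires a bound $e^{Ct}$ on an exponential moment of slightly higher order, which \eqref{expmom} provides. It follows that the right-hand side of \eqref{series} converges for $\eta>f(\lambda)$ and diverges for $\eta<f(\lambda)$. As $f\geq-I(0)=0$, we get the second equality.
\end{proof}

Formula \eqref{f} is the analogue, for the interacting gas, of the implicit equation which determines the generating function of the tracer in \cite{LZ,LMZ}. It gives the shape of $I$.

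\begin{lemma}\label{shape}
$I(j)=0$ if and only if $j$ lies in the closed interval with endpoints $0$ and $j^*$. Between $0$ and $-j^*$ we have $I(j)=|\db\,j|$.
\end{lemma}

\begin{proof}
By convex duality, $I(j)=\sup_\lambda\{\lambda j-f(\lambda)\}$. Jensen's inequality gives $\psi(\lambda,\eta)\geq1$ for $\eta\leq\lambda j^*$. So $f(\lambda)\geq\lambda j^*$ on $(-\beta_R,\beta_L)$ by \eqref{f}, and on $\R$ by convexity. Hence $I(j^*)=0$, and by convexity $I$ vanishes between $0$ and $j^*$.

Let $j>j'>\max(0,j^*)$. The variable $W-j'D$ has negative mean and its positive part has an exponential moment. Therefore $\psi(\lambda,\lambda j')<1$ for small $\lambda>0$. By \eqref{f} we get $f(\lambda)\leq\lambda j'$, and so $I(j)\geq\lambda(j-j')>0$. The case $j<\min(0,j^*)$ is the same, with $\lambda<0$. The last statement follows from \eqref{GCI}.
\end{proof}

\subsection{Large deviations of the current.}
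We now release the two ends of the path and obtain our main result.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)} and let $T_L,T_R>0$. Let the initial law $\mu$ have a bounded density and be supported in a shell. Then for every Borel set $B\subset\R$,
\[
-\inf_{\mathring B}I\leq\varliminf_{t\to\infty}\frac1t\log\bbP_\mu\Big(\frac{J[0,t]}t\in B\Big)\leq\varlimsup_{t\to\infty}\frac1t\log\bbP_\mu\Big(\frac{J[0,t]}t\in B\Big)\leq-\inf_{\overline B}I.
\]
The rate function $I$ is that of Proposition \ref{pinned}. It is finite and convex, satisfies the Gallavotti-Cohen symmetry \eqref{GCI}, vanishes exactly between $0$ and $j^*$, and is affine between $0$ and $-j^*$. Moreover
\[
\lim_{t\to\infty}\frac1t\log\E_\mu\big(e^{\lambda J[0,t]}\big)=f(\lambda),\qquad\lambda\in(-\beta_R,\beta_L).
\]
\end{theorem}

\begin{proof}
Let $\cA=\cA(\delta,M)$ contain $V$ and the support of $\mu$, with $\delta\leq1$ and $M$ large.

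\smallskip\emph{Lower bound.} Proposition \ref{connect} gives $\bbP_\mu(X_{t_1}\in dy,\,U_{t_1}\leq C)\geq c\,\nu(dy)$. When both ends of a path lie in $\cA$, the quantities $J$, $Q_L$ and $-Q_R$ differ by at most a constant. Therefore
\[
\bbP_\mu\big(J[0,t_1+t]\in B+[-C,C]\big)\geq c\,p_t(B),
\]
and the lower bound follows from Proposition \ref{pinned}.

\smallskip\emph{Upper bound.} Since $I$ is convex and vanishes at $0$, it is enough to treat the half-lines $[j,\infty)$ and $(-\infty,-j]$ with $j>0$. If $J[0,t]\geq jt$, then $Y_t:=-Q_R[0,t]\geq jt$. If $J[0,t]\leq-jt$, the same holds with $Y_t:=-Q_L[0,t]$. We write the proof in the first case. It uses only that a reset lowers $Y$ by at most the energy it injects, however much it removes, so it applies to both cases.

For a large constant $C_1$, set
\[
a_s:=\bbP_\mu\big(Y_s\geq jt-C_1\log t,\ X_s\in\cA\big).
\]
We split the event $\{Y_t\geq jt\}$ according to the final energy $H_t:=H(X_t)$. The part where $X_t\in\cA$ has probability at most $a_t$. The part where $H_t>t^2$ has probability at most $Ce^{Ct-ct^2}$, by \eqref{expmom}.

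If $M<H_t\leq t^2$, we cool the gas. As long as the energy $H$ exceeds $M$, Lemma \ref{dissipation}(3) shows that, with probability at least $c$, the next unit of time contains exactly one reset, which removes at least $cH$ and injects an energy in $[1,2]$. For large $M$ this multiplies $H$ by at most $1-c/2$. After at most $C\log t$ such steps the state is in $\cA$, and $Y$ has decreased by at most $2$ per step. This part therefore has probability at most $t^C\sum_{k\leq C\log t}a_{t+k}$.

If $H_t<\delta$, we modify the last reset, which exists because $H(X_0)\geq\delta$. Call a reset at a time $\sigma\leq t$ \emph{critical} if the other particles have energy less than $\delta$, and if $Y\geq jt$ once the old energy has been removed. On the present event the last reset is critical. Criticality does not depend on the new velocity. Given a critical reset, with probability at least $c$ it injects an energy in $[1,2]$ and is the last reset before the next integer time $k$. In that case $X_k\in\cA$ and $Y_k\geq jt-2$. For each $k$ at most one reset does this. So the expected number of critical resets, and with it the probability of this part, is at most $C\sum_{k\leq t+1}a_k$.

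It remains to bound $a_s$ for $s\leq t+C\log t$. Since $\mu$ has a bounded density, Proposition \ref{connect} gives $\bbP_\nu(X_{t_1}\in dy,\,U_{t_1}\leq C)\geq c\,\mu(dy)$. We use this before the path. After it we use the same proposition to return to $V$ at time $t':=t+\sqrt t$. For each $\gep>0$ and large $t$ we obtain
\[
a_s\leq C_\gep\,e^{\gep t'}\,p_{t'}\big([jt-2C_1\log t,\infty)\big).
\]
By Proposition \ref{pinned} and the continuity of $I$, we conclude that
\[
\varlimsup_{t\to\infty}\frac1t\log\bbP_\mu(Y_t\geq jt)\leq\gep-I(j),
\]
and we let $\gep\downarrow0$. The last statement of the theorem follows from Varadhan's lemma and \eqref{expmom}.
\end{proof}

\begin{remark}\label{remQ}
If $d=1$, or if $\gamma_R>0$ on the whole of $\partial\Lambda$, the theorem also holds with the heat $Q_L[0,t]$ in place of $J[0,t]$. Indeed the cooling can then be done by resets of $R$ alone, which leave $Q_L$ unchanged, so we may take $Y=\pm Q_L$. For $d=1$ one repeats the proof of Lemma \ref{dissipation} with $g(y)=y$, choosing $\rho$ so that $\gamma_R>0$ on $[1-\rho,1]$ and measuring $A$ from the point $-1$. Reflections at that point do not change $A'$.
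\end{remark}

\section{Scaling limit}
Fix $T>0$ and $\tau\in\R$. Let $f_\gep$ and $I_\gep$ be the functions $f$ and $I$ for the temperatures $T_L=T+\gep\tau$ and $T_R=T$. Let $\kappa$ be the conductance of Proposition \ref{green}. We extend \eqref{G} to negative $\tau$ by $\cG(j,\tau,T):=\cG(-j,-\tau,T)$.

\begin{theorem}\label{scaling}
Locally uniformly in $\lambda$ and in $j$,
\begin{align}
\lim_{\gep\downarrow0}\gep^{-2}f_\gep(\gep\lambda)&=\cH(\lambda,\tau,T):=\kappa\,\max\big(0,\ \lambda\tau+\lambda^2T^2\big),\label{limf}\\
\lim_{\gep\downarrow0}\gep^{-2}I_\gep(\gep j)&=\cG(j,\tau,T).\label{limI}
\end{align}
\end{theorem}

\begin{proof}
Fix $\lambda\in\R$ and $\eta>0$, and write
\[
\psi(\gep\lambda,\gep^2\eta)-1=\big(\Psi(\gep\lambda)-1\big)-\E\Big(e^{\gep\lambda W}\big(1-e^{-\gep^2\eta D}\big)\Big).
\]
We have $\db=\gep\tau/T^2+O(\gep^2)$. By \eqref{kappa}, \eqref{cont} and \eqref{rolle}, the first term equals
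\[
\gep^2\,\kappa\,(\lambda\tau+\lambda^2T^2)\,\E^0(D)+o(\gep^2).
\]
In the second term, the integrand divided by $\gep^2$ is bounded by $\eta De^{\gep|\lambda W|}$, which is uniformly integrable by Lemma \ref{moments}. Since the law of $(D,W)$ converges, this term equals $\gep^2\eta\,\E^0(D)+o(\gep^2)$.

For small $\gep$, the sign of $\psi(\gep\lambda,\gep^2\eta)-1$ is therefore that of $\kappa(\lambda\tau+\lambda^2T^2)-\eta$, provided the latter is not zero. By \eqref{f} this proves \eqref{limf} pointwise, and by convexity the convergence is locally uniform.

The function $\gep^{-2}I_\gep(\gep\,\cdot)$ is the Legendre transform of $\gep^{-2}f_\gep(\gep\,\cdot)$. These functions are convex and their limit $\cH$ is superlinear. So for $j$ in a compact set and small $\gep$, the supremum may be restricted to a fixed compact set of $\lambda$. Hence $\gep^{-2}I_\gep(\gep j)$ converges locally uniformly to $\sup_\lambda\{\lambda j-\cH(\lambda,\tau,T)\}$.

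For $\tau\geq0$, $\cH$ vanishes on $[-\tau/T^2,0]$ and is quadratic outside. The supremum is attained at $\lambda=0$ if $j\in[0,\kappa\tau]$, at $\lambda=-\tau/T^2$ if $j\in[-\kappa\tau,0]$, and at $\lambda=(j-\kappa\tau)/(2\kappa T^2)$ otherwise. This gives \eqref{G}. The case $\tau<0$ is symmetric.
\end{proof}

The limit can also be written as
\[
\cG(j,\tau,T)=\inf_{0<a\leq1}\frac{(j-a\kappa\tau)^2}{4a\kappa T^2}.
\]
Near equilibrium the gas thus behaves as a Gaussian conductor which may be switched off, at no cost, for any fraction $1-a$ of the time.

\section{Appendix: Steering the gas}
We prove Proposition \ref{steer} by prescribing a bounded number of resets and forbidding all others. Each prescribed reset takes place in $\{g\geq1-5\rho\}$. It has a time window, and a bounded window for the new velocity, whose sizes are bounded below. The total time is bounded. Such a prescription has probability bounded below and injects a bounded energy, and we then say that we \emph{can} perform it. At each stage the energy is bounded by a constant which depends on the previous stages.

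\subsection{Safe moves.}
Let $q\in\Omega$. A \emph{move} displaces one center $q_i$ along a segment to a point $q_i'$ in the interior of $\Lambda$, with $g>1-5\rho$ at both ends. The move is \emph{safe} if the segment stays at distance larger than $r$ from all other centers, with one exception. At the starting point, particle $i$ may touch other particles $j$, provided it moves strictly away from them. For $d\geq2$ this means $(q_i'-q_i)\cdot(q_i-q_j)>0$. For $d=1$ it means that $q_i'-q_i$ has the sign of $i-j$.

Suppose we are given a finite sequence of safe moves from $q$, and a bound on the energy. Then we can imitate the sequence from any state whose configuration is close enough to $q$, as accurately and as quickly as we like. For each move we reset the particle to a very large velocity, in a direction close to that of the move, and reset it to a very small velocity on arrival. The other particles hardly move in the meantime. The moving particle has no collision, because its velocity relative to any nearby particle or face points away from it. If such a sequence exists for every $q$ in a compact set, a finite covering makes the probability uniform over that set.

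We call $z_i$ the \emph{parking place} of particle $i$. For $d=1$ it has a second one, $z_i^-:=-z_{N+1-i}$, near the left wall. For $d\geq2$ we put $K:=C_0N$, where $C_0$ is large and depends only on $\Lambda$ and $\rho$. By (A3), $NKr$ is as small as we wish, and the $z_i$ are at mutual distance larger than $Kr$. Let $\cU:=\{1-5\rho<g<1\}$.

\begin{lemma}\label{two}
Let $d\geq2$, and let $y,y'\in\cU$ be at distance at least $Kr/2$ from all the centers $q_j$, $j\neq i$. Then particle $i$ can be taken from $y$ to $y'$ by two safe moves.
\end{lemma}

\begin{proof}
Consider the points $y''$ for which $[y,y'']$ or $[y'',y']$ passes within distance $r$ of one of these centers. They lie in at most $2N$ cones of half-angle $\arcsin(2/K)$. The total volume of these cones in $\Lambda$ is at most $CN/K$, which is less than that of $\cU$ if $C_0$ is large. Any other $y''\in\cU$ will do.
\end{proof}

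\begin{lemma}\label{park}
For every $q\in\Omega$ there is a finite sequence of safe moves which brings to a parking place every particle with $g(q_i)\geq1-4\rho$, and possibly some others. The remaining particles are not moved. If $d=1$, each particle is parked on its own side.
\end{lemma}

\begin{proof}
Let $d=1$, and let $1,\dots,i$ be the particles in $[-1,-1+4\rho]$. We move $i,i-1,\dots,1$, in this order, slightly to the right, so that they become distinct and leave the wall. We then move $1,\dots,i$ to increasing points to the left of all present positions and of $z_1^-$. Finally we move $i,\dots,1$ to their places $z_k^-$. The other end is symmetric.

Let $d\geq2$. Join two particles if their centers are at distance at most $Kr$, and call the connected components clusters. A cluster has diameter at most $NKr$. Choose a center $z$ with $g(z)\geq1-4\rho$. In its cluster take a particle $i$ farthest from the point $w:=2z$, and move it straight away from $w$ by a distance $Kr/2$.

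This move is directed towards $q_i+(q_i-w)=2(q_i-z)$, a point close to the origin. By convexity it ends in the interior of $\Lambda$, and $g>1-5\rho$ at both ends since $NKr$ is small. For any other $j$ in the cluster we have $|q_j-w|\leq|q_i-w|$ and $q_j\neq q_i$, hence $(q_i-w)\cdot(q_i-q_j)>0$. So the distance to $q_j$ increases strictly during the move, and at the end it is at least $Kr/2$ by the triangle inequality. The other clusters remain at distance larger than $Kr/2$. The move is therefore safe.

By Lemma \ref{two} we can now take particle $i$ to a point of $\cU$ at distance larger than $Kr$ from all other centers and from all parking places. Such a point exists by a comparison of volumes. From then on this particle forms a cluster by itself, and we do not choose it again. After at most $N$ such steps every particle with $g\geq1-4\rho$ has been treated. We then take the treated particles to their parking places by Lemma \ref{two}.
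\end{proof}

\subsection{Emptying the bulk.}
We say that a particle is \emph{parked} if it has been left within $h/2$ of a parking place with speed at most $h/(2t_2)$. The total duration $t_2\geq1$ is specified at the end, and does not depend on the accuracy of the moves. A parked particle stays within $h$ of its place until time $t_2$. The particles which are not parked form the \emph{cloud}.

As soon as a particle of the cloud has $g\geq1-2\rho$, we can imitate the moves of Lemma \ref{park}, uniformly by the compactness of $\Omega$. We call this a \emph{collection}. It parks that particle and possibly others. The particles which were already parked are parked again, and what remains of the cloud lies in $\{g\leq1-3\rho\}$. A particle leaves the cloud at its first reset, and takes away only the energy and momentum it has at that instant.

By Lemma \ref{dissipation}(1), from a state in $\cA(\delta,M)$ we can perform a first collection within a time $t_0/\sqrt\delta$. From then on the cloud touches neither the wall nor the parked particles. By \eqref{virial} there is $t_4$ such that, whenever the cloud has energy at least $1$, one of its particles reaches $\{g=1-2\rho\}$ within a time $t_4$.

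A \emph{shot} consists in sending a parked particle into the cloud at a very large speed $u$. This projectile joins the cloud at its first collision, and we then wait for the next collection. The shot \emph{succeeds} if this collection parks at least two particles of the cloud, or if it leaves the cloud with energy at least $1$. In the latter case we wait for one more collection. Thus a successful shot makes the cloud smaller than it was before. We now show how to obtain one whenever the cloud is not empty.

\medskip\noindent\emph{The case $d\geq2$.} Fix orthogonal unit vectors $e,e'$, and call $y\cdot e$ the height of a point $y$. Let $z$ be a highest center of the cloud. Consider the lines $z+se+\R e'$ with $r/2<s<r$. Each of them passes at distance less than $r$ from $z$. Its distance to any center of the cloud is strictly increasing in $s$, so we can choose $s$ for which none of these distances equals $r$.

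By Lemma \ref{two} we bring the projectile to the point where this line enters $\{g\leq1-3\rho/2\}$. We launch it from there with a velocity close to $ue'$. For large $u$ the cloud hardly moves before the first collision, which takes place in $\{g<1-2\rho\}$. Let $n$ be the unit vector from the struck particle to the projectile. By the choice of the line, $n\cdot e\geq1/3$ and $n\cdot e'\leq-c$. Just after the collision the projectile is therefore the highest particle of the cloud, and its velocity along $e$ is at least $c_1u$ for some $c_1>0$.

We take the launch so accurate, and $u$ so large, that the total momentum of the cloud along $e$ is at most $\frac12c_1u\min_im_i$. All of this is stable under small changes of the configuration, and hence uniform by compactness.

From then on, the velocity along $e$ of the highest particle of the cloud never decreases. Indeed a collision can only push that particle upwards, and a particle which overtakes it rises faster. Suppose that the next collection parks a single particle, and let $w$ be its velocity along $e$ when it leaves the cloud. If $w<c_1u$, it is not the highest particle, and the highest one remains in the cloud with speed at least $c_1u$. If $w\geq c_1u$, the rest of the cloud has momentum along $e$ at most $-\frac12c_1u\min_im_i$. In both cases the cloud keeps an energy at least $1$ when $u$ is large. So the shot succeeds.

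\medskip\noindent\emph{The case $d=1$.} The cloud is a block $\{i+1,\dots,i+k\}$ with $1\leq k<N$. If $i\geq1$, we shoot particle $i$ from the left. Suppose that the shot fails. Then a single particle is parked, of mass $m$ and velocity $w$ when it leaves the cloud, and the rest has energy less than $1$. The conservation laws give
\[
mw=m_iu+O(1),\qquad mw^2=m_iu^2+O(1).
\]
For large $u$ this forces $w>0$ and $m=m_i$, since there are only finitely many masses.

The leftmost particle of the cloud can only be pushed to the left. So if it were the one to trigger the collection, we would have $w\leq0$. The parked particle is thus $i+k$, and the projectile stays in the cloud. If $m_i<m_{i+1}$, the projectile would have velocity at most $-cu$ from its first collision on, contradicting the bound on the energy. A failure from the left therefore implies
\[
m_i=m_{i+k},\qquad m_i\geq m_{i+1},
\]
and it shifts the block one step to the left. Symmetrically, a failure from the right with projectile $i+k$ implies $m_{i+k}=m_i$ and $m_{i+k}\geq m_{i+k-1}$, and it shifts the block one step to the right.

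We shoot from the left as long as possible, then from the right, and then from the left again. This makes at most $3N$ shots. If they all fail, the relations above hold for every $1\leq i\leq N-k$, and
\[
m_1\geq m_2\geq\dots\geq m_{N-k+1},\qquad m_{N-k}=m_N\geq m_{N-1}\geq\dots\geq m_k,\qquad m_{k+1}=m_1.
\]
These give $m_1\geq m_{N-k}=m_N\geq m_{k+1}=m_1$ and $m_1\geq m_2$, which contradicts (A3). So one of the shots succeeds.

\medskip\noindent\emph{Conclusion.} After at most $3N^2$ shots, each lasting at most $2t_4+1$, the cloud is empty. If $d=1$, we then take the particles parked on the left to their places $z_i$, by safe moves in decreasing order of $i$. Finally we forbid all resets until the time
\[
t_2:=t_0/\sqrt\delta+3N^2(2t_4+1)+2.
\]
At that time the state is in $V_+$. This proves Proposition \ref{steer}.\qed

\end{document}
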